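# SHARP CONVERGENCE THRESHOLDS FOR LOW TEMPERATURE EXPANSIONS OF HIGH DIMENSIONAL ISING MODELS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the low temperature expansions of the nearest neighbor Ising ferromagnet on $\mathbb Z^d$ converge when $d$ is large. Let $u=e^{-\beta}$ be the weight of a broken bond. The power series in $u$ for the logarithm of the partition function converges in all boxes up to $|u|^{2d}=(1+o(1))/(4ed)$ and no further. For the expansion in Peierls contours the threshold is $u^{2d}=(1+o(1))/(4ed^2)$. The first result rests on a signed contour representation, which converges up to twice the temperature at which the Peierls expansion breaks down.

## 1. Introduction and Results

This paper concerns the zero-field Ising ferromagnet on $\mathbb Z^d$, with formal Hamiltonian
$$H(\sigma)=-\frac12\sum_{(x,y)}\sigma_x\sigma_y ,\tag{1.1}$$
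summed over nearest neighbor bonds. A broken bond then has weight $u=e^{-\beta}$, as in the contour weights of Lebowitz and Mazel [LM]. A *region* is a finite set $\Lambda$ with connected complement. With "$+$" boundary conditions the partition function is, up to a trivial factor,
$$Z_\Lambda(u)=\sum_{A\subset\Lambda}u^{|\partial A|}.\tag{1.2}$$
Here $A$ is the set of minus spins, and $\partial A$ is the set of bonds with exactly one end in $A$. Throughout, $d$ exceeds a sufficiently large absolute constant, $q=2d$, and $C$ stands for positive absolute constants that may change from line to line.

A set $\partial A$ with $A$ finite will be called a *cut*. Two bonds are adjacent if they lie on a common unit square, that is, if their dual plaquettes share a $(d-2)$-dimensional face. A *Peierls contour* is a nonempty cut that is connected in this sense. Two contours are compatible if no square contains a bond of each. Then $Z_\Lambda$ is the sum, over compatible families of contours, of the products of the weights $w(\gamma)=u^{|\gamma|}$. The associated polymer series is
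$$\log Z_\Lambda=\sum_{n\ge1}\frac1{n!}\sum_{\gamma_1,\dots,\gamma_n}\phi(\gamma_1,\dots,\gamma_n)\prod_{i=1}^n w(\gamma_i).\tag{1.3}$$
The coefficient $\phi$ is the sum of $(-1)^{\#\text{edges}}$ over the connected graphs on $\{1,\dots,n\}$ whose edges join only incompatible pairs. When nonzero, it has the sign $(-1)^{n-1}$.

The critical inverse temperature is of order $1/d$ [BKLS], but (1.3) cannot converge that far, because the minority spins percolate up to $\beta$ of order $(\log d)/d$ [ABL]. Lebowitz and Mazel asked for the radius of convergence of (1.3) and proved convergence for $\beta\ge64(\log d)/d$. Balister and Bollobás [BB] lowered the constant $64$ to $2+o(1)$, which is the best large-$d$ bound we know of. A recent study of the domain of analyticity by means of primitive contours is [NN].

The more basic object is the classical *low temperature series*, the Taylor series of $\log Z_\Lambda$ in $u$. It converges in the largest disk free of zeros of $Z_\Lambda$. Every absolutely convergent expansion whose terms are multiples of powers of $u$ can be rearranged into it. Its radius therefore limits all such expansions, however the contours are defined. Domb and Guttmann [DG] argued, without proof, that the nonphysical singularities of the series come from tree-like clusters. We prove

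**Theorem 1.1** *If $u\in\mathbb C$ and*
$$|u|^{2d}\le\frac{1-d^{-1/2}}{4ed},\tag{1.4}$$
*then in every region $Z_\Lambda(u)\ne0$ and the low temperature series converges absolutely.*

**Corollary 1.2** *The low temperature series of the infinite volume free energy and of the spontaneous magnetization converge in the interior of the disk (1.4).*

For the expansion studied in [LM] and [BB] the same method gives

**Theorem 1.3** *The Peierls series (1.3) converges absolutely in every region if $e^{-2d\beta}\le(1-d^{-1/2})/(4ed^2)$.*

In both theorems the constant $4e$ is the right one.

**Proposition 1.4** *Let $\Lambda$ be a cube with at least $40d$ sites on a side, and let $\varepsilon=Cd^{-1/2}\log d$ with $C$ large enough.*

*(a) $Z_\Lambda$ has a zero with $|u|^{2d}\le(1+\varepsilon)/(4ed)$.*

*(b) The series (1.3) is not absolutely convergent if $e^{-2d\beta}\ge(1+\varepsilon)/(4ed^2)$.*

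**Proof.** Suppose that a polynomial $\Phi$ with $\Phi(0)=1$ satisfies $0<|\Phi|\le2^{|\Lambda|}$ in the open disk of radius $r$. By the Borel–Carathéodory inequality, the Taylor coefficients $f_n$ of $\log\Phi$ obey
$$|f_n|\,r^n\le2|\Lambda|.\tag{1.5}$$
Put $k=\lfloor\sqrt d/10\rfloor$. At least $0.95|\Lambda|$ sites have all their $\ell^\infty$-neighbors in $\Lambda$. We call these sites inner.

(a) Let $r$ be the smaller of $1$ and the least modulus of a zero of $Z_\Lambda$. Let $b(A)$ be the number of bonds inside $A$, and write
$$\log\sum_{A\subset\Lambda}x^{|A|}y^{b(A)}=\sum_{j\ge1}x^jL_j(y)$$
as a formal series in $x$. The substitution $x=u^q$, $y=u^{-2}$ gives $\log Z_\Lambda$.

Each exponent in $u^{qj}L_j(u^{-2})$ has the form $\sum_i|\partial A_i|$ with $\sum_i|A_i|=j$. By the isoperimetric inequality $|\partial A|\ge q|A|^{1-1/d}$ [LW], it lies in $[qj^{1-1/d},qj]$. Since $j^{1-1/d}>j-1$ for $j=k$ and $j=k+1$, the terms of $\log Z_\Lambda$ with exponents in $(q(k-1),qk]$ add up to exactly $u^{qk}L_k(u^{-2})$. So (1.5) bounds this polynomial by $2q|\Lambda|$ on $|u|=r$. As $r^{-2}\ge1$, the maximum principle for $L_k$ gives
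$$r^{qk}|L_k(-1)|\le2q|\Lambda|.\tag{1.6}$$

By Mayer's formula, $k!L_k(-1)$ is the sum of $\prod_{ij\in\Gamma}f(v_i,v_j)$ over $(v_1,\dots,v_k)\in\Lambda^k$ and connected graphs $\Gamma$ on $\{1,\dots,k\}$. Here $f=-1$ for equal sites, $f=-2$ for neighbors, and $f=0$ otherwise. Since $|1+f|\le1$, Penrose's inequality ([Pe], see also [So]) bounds the modulus of the sum over $\Gamma$ by the sum of $\prod|f|$ over trees. Summed over all tuples, this bound is at most
$$k^{k-2}(2q+1)^{k-1}|\Lambda|\le1.01\,W,\qquad W=k^{k-2}(2q)^{k-1}|\Lambda|.$$

Consider the tuples that form a lattice tree whose $k-1$ bonds are parallel to distinct axes. Such a tuple has no other neighboring pairs, so it contributes exactly $(-2)^{k-1}$. Placing $v_1$ at an inner site, we find that these contributions have total modulus at least
$$0.95|\Lambda|\,k^{k-2}\,2^{k-1}\prod_{j=0}^{k-2}(q-2j)\ge0.94\,W.$$
The remaining tuples contribute at most $0.07\,W$, so $k!|L_k(-1)|\ge W/2$. Now (1.6) and Stirling's formula give $(2eq\,r^q)^k\le Cd^4$, which proves (a).

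(b) Suppose that (1.3) converges absolutely at some $u\in(0,1]$. Call two sites diagonal neighbors if they differ by $\pm e_i\pm e_j$ with $i\ne j$. Keep only the contours $\partial K$ for which $K$ is a diagonally connected set of even sites. They have $|\partial K|=q|K|$, and two of them are incompatible exactly when their sets intersect or contain diagonal neighbors.

As in [SS], we reverse the signs and give $\partial K$ the weight $-x^{|K|}$. The resulting partition function $\Phi(x)$ is a sum of terms $\pm x^{|A|}$, one for each set $A$ of even sites of $\Lambda$. Its polymer series converges absolutely for $|x|\le u^q$, so (1.5) applies with $r=u^q$. Moreover, all terms of that series have negative coefficients.

Take a tree of $k$ even sites whose diagonal steps use disjoint pairs of axes. It contains no other diagonal neighbors. Deleting any subset of its $k-1$ edges splits it into contours whose incompatibility graph is a tree. Each such family contributes $1$ to $|f_k|$. At least $0.4|\Lambda|$ inner sites are even, so
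$$|f_k|\ge0.4|\Lambda|\,\frac{k^{k-2}}{k!}\,2^{k-1}\prod_{j=0}^{k-2}2(d-2j)(d-2j-1)\ge\frac{|\Lambda|}3\,\frac{k^{k-2}}{k!}\,(4d^2)^{k-1}.$$
With (1.5) this gives $(4ed^2u^q)^k\le Cd^4$, which proves (b). ∎

Thus the inverse temperatures above which the low temperature series and the Peierls series converge in all regions are, respectively,
$$\frac{\log(4ed)+O(d^{-1/2}\log d)}{2d}\qquad\text{and}\qquad\frac{\log(4ed^2)+O(d^{-1/2}\log d)}{2d}.$$
The constant $64$ of [LM] becomes $1/2$ for the first and $1$ for the second, and the next term is identified as well. Sharpness refers, as in [LM], to convergence in all finite regions. We do not prove that the infinite volume series of Corollary 1.2 diverge outside the disk. We have also not tried to estimate how large $d$ must be.

## 2. Proof of Theorems

We first fix some geometric terms. Distances are graph distances in $\mathbb Z^d$, and sets of sites are connected through lattice bonds unless stated otherwise. A bond *meets* a set if it has an end in it. For a set of bonds $\omega$, let $V(\omega)$ be the set of their ends. A finite set of bonds is a cut if and only if it contains an even number of bonds of every square. A cut equals $\partial A$ with $A\subset\Lambda$ if and only if all its bonds meet the region $\Lambda$, and we then say that it is *in* $\Lambda$.

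We use the Kotecký–Preiss criterion ([KP]; in this form, [FV, Theorem 5.4]). It applies to any finite set of polymers with complex weights $w$ and a symmetric, reflexive incompatibility relation $\not\sim$.

**Lemma 2.1** *Suppose that a positive function $a$ satisfies, for every polymer $\gamma$,*
$$\sum_{\gamma'\not\sim\gamma}|w(\gamma')|e^{a(\gamma')}\le a(\gamma).\tag{2.1}$$
*Then the partition function is nonzero and its polymer series converges absolutely to its logarithm. The terms containing a given $\gamma$ have total modulus at most $|w(\gamma)|e^{a(\gamma)}$.*

A single minus spin shares a square with $2d^2$ sites, although it interacts with only $2d$. This is why Peierls contours cannot give Theorem 1.1. We therefore split off the thin clusters of either sign and let them exclude only their nearest neighbors. Inclusion–exclusion corrects the resulting overcounting.

Put $\delta=q^{-1/8}$. A finite set $K$ is *sparse* if each of its sites has at most $3\delta q$ neighbors in $K$. A *droplet* is a nonempty connected sparse set. A droplet $K$ is an *island* of a cut $\omega$ if the bonds of $\omega$ meeting $K$ are exactly those of $\partial K$. Thus the islands of $\partial A$ are the sparse components of $A$ and of its complement, and distinct islands are disjoint. Two islands *touch* if a bond joins them. Define
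$$c(\omega)=\sum_I(-1)^{|I|},$$
where $I$ runs over the families of pairwise non-touching islands of $\omega$, including the empty family. If some island touches no other, then $c(\omega)=0$.

A *core* is a nonempty cut $h$ such that $V(h)$ is connected and every island of $h$ touches another one. A droplet $K$ gets the weight $u^{|\partial K|}$, and a core $h$ gets the weight $c(h)u^{|h|}$. Compatibility is defined as follows:

- droplets $K,K'$ are compatible if $\operatorname{dist}(K,K')\ge2$;
- a droplet $K$ and a core $h$ are compatible if $K\cap V(h)=\emptyset$;
- cores $h,h'$ are compatible if $\operatorname{dist}(V(h),V(h'))\ge2$.

**Lemma 2.2** *$Z_\Lambda(u)$ is the partition function of the droplets and cores in $\Lambda$.*

**Proof.** Let $\omega$ be a cut in $\Lambda$. Its islands lie in $\Lambda$, because the complement of $\Lambda$ is connected. For a family $J$ of pairwise non-touching islands, put $\omega_J=\omega\setminus\bigcup_{K\in J}\partial K$. This is again a cut in $\Lambda$, and none of its bonds meets a member of $J$.

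An island of $\omega_J$ has a bond of $\omega_J$ at each of its sites, and all its boundary bonds lie in $\omega_J$. So it neither intersects nor touches a member of $J$. It follows that the islands of $\omega_J$ are exactly the islands of $\omega$ that are not in $J$ and touch no member of $J$. Hence
$$\sum_Jc(\omega_J)=\sum_{I'}\ \sum_{I\subset I'}(-1)^{|I|}=1,\tag{2.2}$$
where $I'=I\cup J$ runs over all families of pairwise non-touching islands of $\omega$.

The map $(\omega,J)\mapsto(h,J)$, $h=\omega_J$, is a bijection onto the pairs consisting of a cut $h$ in $\Lambda$ and a compatible family $J$ of droplets in $\Lambda\setminus V(h)$. Multiplying (2.2) by $u^{|\omega|}$ and summing, we get
$$Z_\Lambda(u)=\sum_{(h,J)}c(h)u^{|h|}\prod_{K\in J}u^{|\partial K|}.$$

Split $h$ into parts $h_i$ according to the components of $V(h)$. The bonds of $h$ on one square belong to a single part, so each $h_i$ is a cut in $\Lambda$. For an island $K$ the set $V(\partial K)$ is connected and contains $K$. So the islands of $h$ are those of its parts, and touching islands belong to the same part. Therefore $c(h)=\prod_ic(h_i)$, and this vanishes unless every $h_i$ is a core. Conversely, compatible cores are the parts of their union. ∎

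From here on we prove both theorems together. In each case we divide the polymers into *light* and *heavy* ones, and we fix a graph $G$ of degree $Q$ on $\mathbb Z^d$ and a set of sites $S(\omega)$ for each set of bonds $\omega$.

*Case I (Theorem 1.1).* Droplets are light and cores are heavy. The graph $G$ is the lattice, $Q=q$, and $S(\omega)=V(\omega)$.

*Case II (Theorem 1.3).* A Peierls contour $\partial A$ is light if $A$ is sparse and heavy otherwise, and we put $c\equiv1$. The graph $G$ joins any two corners of a square, so $Q=2d^2$. The set $S(\omega)$ consists of the corners of all squares containing a bond of $\omega$.

In both cases a light polymer is given by a sparse $G$-connected set $K$, and we write $S$ and $a$ for it in terms of $\partial K$. A heavy polymer is a cut $h$ with $V(h)$ connected. The range to be covered is $|u|\le\theta$, where
$$\theta^q=\frac{1-d^{-1/2}}{2eQ}.$$
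We take $a(\omega)=|S(\omega)|/(2Q)$ and note two bounds:
$$|S(\omega)|\le\frac{4Q|\omega|}{q},\qquad|S(\omega)|\le(Q+1)|K|\ \text{ if all bonds of }\omega\text{ meet }K.\tag{2.3}$$

If a light polymer $K$ is incompatible with a polymer $\gamma$, then $K$ intersects $S(\gamma)$. If a heavy polymer $h$ is incompatible with $\gamma$, then $V(h)$ comes within distance $1$ of $S(\gamma)$. Since $(q+1)q^{-5}\le d^{-1/2}/(4Q)$, condition (2.1) follows once we show that, for every site $o$,
$$\sum_{K\ni o\text{ light}}\theta^{|\partial K|}e^{a(\partial K)}\le\frac{1-\frac12d^{-1/2}}{2Q},\tag{2.4}$$
$$\sum_{h\text{ heavy}:\ o\in V(h)}|c(h)|\,\theta^{|h|}e^{a(h)}\le q^{-5}.\tag{2.5}$$

By Cayley's formula, $G$ has at most $k^{k-1}Q^{k-1}/k!$ subtrees with $k$ sites containing $o$. The function $T(y)=\sum_{k\ge1}k^{k-1}y^k/k!$ satisfies $T(se^{-s})=s$ for $0\le s\le1$. So, for $Qz\le1/e$,
$$\sum_{\text{trees }\mathcal T\ni o}z^{|\mathcal T|}\le\frac{T(Qz)}Q\le\frac1Q.\tag{2.6}$$
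The same bound holds for the sum over $G$-connected sets containing $o$.

To prove (2.4), order $K$ as $v_1,\dots,v_k$ so that every site after the first has an earlier $G$-neighbor. Let $b_j\le3\delta q$ be the number of earlier lattice neighbors of $v_j$. Then $|\partial K|=qk-2\sum_jb_j$. Joining each site to an earlier $G$-neighbor shows that $K$ has at least $\prod_j\max(1,b_j)$ spanning trees in $G$.

Since $\theta^{-6\delta q}\le2$, we have $\theta^{-2b_j}\le\theta^{-2}\max(1,b_j)$. By (2.3), the left side of (2.4) is therefore at most the sum in (2.6) with $z=\theta^{q-2}e^{(Q+1)/2Q}$. As $\theta^{-2}=1+O((\log d)/d)$, this $z$ satisfies
$$Qz\le(1-\tfrac12d^{-1/2})\cdot\tfrac12e^{-1/2}.$$
Now (2.4) follows, because $T(\frac12e^{-1/2})=\frac12$ and $T(y)/y$ is increasing.

It remains to prove (2.5). Let $\mathcal H_n$ be the set of heavy $h$ with $|h|=n$ and $o\in V(h)$. We will show that $\mathcal H_n$ is empty for $n<\delta q^2/5$, and that
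$$\sum_{h\in\mathcal H_n}|c(h)|\,e^{a(h)}(5Q)^{-n/q}\le\exp\big(Cq^{-1/56}\,n/q\big).\tag{2.7}$$
Since $\log(2e/5)>0.08$, the left side of (2.5) is then at most $\sum_{n\ge\delta q^2/5}e^{-n/(20q)}\le q^{-5}$.

Let $h=\partial A\in\mathcal H_n$. Denote by $\rho(v)$ the fraction of the neighbors of $v$ that lie in $A$, and by $\kappa(v)$ the number of bonds of $h$ at $v$. Then
$$\kappa(v)=q\,|1_A(v)-\rho(v)|,\qquad\sum_v\kappa(v)=2n.$$
A bond is *smooth* if $\rho\le\delta$ at both ends or $\rho\ge1-\delta$ at both ends. The other bonds, and their ends, are called *rough*.

**Lemma 2.3** *A heavy $h$ has a rough site. The ball of radius $3$ around any rough site contains at least $\delta q^2/5$ bonds of $h$.*

**Proof.** If all bonds are smooth, then $\rho\le\delta$ everywhere, since $\rho=0$ far away. Then $A$ is sparse, and the islands of $h$ are the components of $A$, no two of which touch. So $h$ is not heavy in either case.

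Let $vw$ be a rough bond, and let $\xi,\eta$ be independent and uniform among the $q$ unit vectors. The probability that exactly one of $v+\xi$ and $w+\eta$ lies in $A$ is
$$\rho(v)(1-\rho(w))+\rho(w)(1-\rho(v))\ge\delta.$$
On this event the path $v+\xi,\ v+\xi+\eta,\ w+\xi+\eta,\ w+\eta$ uses a bond of $h$. The path stays within distance $3$ of $v$.

Discard the event $\xi+\eta=0$, of probability $1/q$. A given bond is then the first bond of the path for at most one pair $(\xi,\eta)$, the second for at most two, and the third for at most one. So the ball contains at least $(\delta-1/q)q^2/4\ge\delta q^2/5$ bonds of $h$. ∎

In particular $n\ge\delta q^2/5$, so the number
$$M=nq^{-5/4}$$
is at least $1$. Choose a maximal set $X$ of rough sites at mutual distances at least $7$. Lemma 2.3 gives $1\le|X|\le5n/(\delta q^2)\le M$. Let $X_r$ be the set of sites within distance $r$ of $X$. All rough sites lie in $X_6$.

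Factors of size $q^{CM}$ are allowed in (2.7). We will use repeatedly that a set with at most $q^CM$ elements has at most $q^{CM}$ subsets, or multisets, of size at most $CM$.

The next lemma shows that the coarse shape of $h$ costs no more than such a factor. Approximating a cut before counting it is an idea of Sapozhenko [Sa]; see [FS] for its use on $\mathbb Z^d$. We build the approximation by Maurey's sampling argument [Pi], applied to the lattice Green function.

**Lemma 2.4** *Given $n$ and $X$, there is a family of at most $q^{CM}$ functions $\psi:\mathbb Z^d\to\mathbb R$ with the following property. For every $h\in\mathcal H_n$ with this set $X$, some $\psi$ in the family satisfies $|\psi-\rho|\le\delta$ everywhere and takes only the values $0$ and $1$ outside $X_6$.*

**Proof.** Let $A_0=\{\rho>1/2\}$ and $A^*=(A\cap X_7)\cup(A_0\setminus X_7)$. Every site of $A\triangle A_0$ has $\kappa\ge q/2$, so there are at most $4n/q$ of them. Hence $n^*=|\partial A^*|\le5n$. No smooth bond belongs to $\partial A_0$, so all bonds of $\partial A^*$ lie within $X_8$.

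Let $p_j$ be the distribution of simple random walk after $j$ steps, and put $g=\sum_{j\ge1}p_j$. The function $\rho^*=p_1*1_{A^*}$ equals $\rho$ on $X_6$. In particular $A^*\ne\emptyset$. By telescoping, $\rho^*=g*(1_{A^*}-\rho^*)$, that is,
$$\rho^*=\frac1q\sum_{(x,y)}g_{xy},\qquad g_{xy}(v)=g(v-x)-g(v-y).$$
The sum is over the bonds of $\partial A^*$, oriented so that $x\in A^*$. By Parseval's identity and the symmetry between the axes,
$$\|g_{xy}\|_2^2=2\int_{[-\pi,\pi]^d}\frac{\hat p_1(\zeta)^2}{1-\hat p_1(\zeta)}\,\frac{d\zeta}{(2\pi)^d}=2\sum_{j\ge2}p_j(0)\le\frac Cq.$$
The last step is the classical fact that the expected number of returns to the origin is $O(1/d)$ [M].

Draw $m=\lceil nq^{-3/2}\rceil$ of these oriented bonds independently and uniformly. Put $\psi_0=\frac{n^*}{qm}\sum_ig_{x_iy_i}$. Its mean is $\rho^*$, and
$$\mathbb E\,\|\psi_0-\rho^*\|_2^2\le\Big(\frac{n^*}q\Big)^2\frac C{qm}\le Cnq^{-3/2}.$$
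So for some sample, $|\psi_0-\rho|>\delta$ at no more than $Cnq^{-3/2}\delta^{-2}=CM$ sites of $X_6$. Set $\psi=\rho$ at these exceptional sites, $\psi=\psi_0$ on the rest of $X_6$, and $\psi=1_{A_0}$ outside $X_6$. Then $|\psi-\rho|\le\delta$ everywhere, because all bonds at a site outside $X_6$ are smooth.

On $X_6$ the function $\psi$ is determined by $n^*$, the sample, and the exceptional sites with their values in $\{0,1/q,\dots,1\}$. These data have at most $q^{CM}$ possibilities. They also determine $\psi(v)$ for $v\notin X_6$. Indeed, a shortest path from $v$ to $X_6$ consists of smooth bonds, so $\psi(v)=1$ exactly when $\psi>1/2$ at the end of that path. ∎

Fix such a $\psi$ for each $h$. It determines the finite set $B=\{\psi>1/2\}$. It also determines the set $U$ of sites $v$ such that $2\delta<\psi(v)<1-2\delta$ or more than $\delta q$ bonds of $\partial B$ meet $v$. Every bond of $\partial B$ is rough, so $V(\partial B)$ and $U$ lie in $X_6$.

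Call the sites of $A\triangle B$ *errors*. An error has $\kappa\ge(\frac12-\delta)q\ge q/3$, and any other site has $\kappa\le(\frac12+\delta)q$. So there are at most $6n/q$ errors, and $|\partial B|\le7n$. A site with $2\delta<\psi<1-2\delta$ has $\kappa>\delta q$. Therefore
$$|U|\le\frac{2n+14n}{\delta q}=\frac{16n}{\delta q}.\tag{2.8}$$

Let $E$ be the set of errors in $U$, and $D$ the set of the other errors. Each site of $D$ has $\kappa\ge(1-3\delta)q$ and meets at most $\delta q$ bonds of $\partial B$. A bond joining two errors, or two non-errors, lies in $h$ if and only if it lies in $\partial B$. Finally, let $R$ be the union of $S(\partial B)$, $E$, and the set of $G$-neighbors of $E$. This set is determined by $\psi$ and $E$, and it lies in $X_8$.

**Lemma 2.5** *Every $G$-component of $D$ intersects $R$. Moreover, with $\lambda=q^{-1/7}$ and $z=e^{1/2}(5Q)^{-(1-5\delta)}$,*
$$|c(h)|\,e^{a(h)}(5Q)^{-n/q}\le\lambda^{|E|}\,e^{-2|R|/Q}\,z^{|D|}\,2^{|D\cap R|}.\tag{2.9}$$

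**Proof.** In Case I every site of an island has $\kappa\ge(1-3\delta)q$, so it is an error. A bond between two touching islands is in $h$ and joins two errors, so it is in $\partial B$. Thus every island of the core $h$ contains an error lying in $R$. Since islands are disjoint,
$$|c(h)|\le2^{|E|+|D\cap R|}.\tag{2.10}$$
In Case II this bound is trivial.

Suppose that a $G$-component $K$ of $D$ misses $R$. Then no error outside $K$ is a $G$-neighbor of $K$, and $K$ misses $S(\partial B)$. So $h$ agrees with $\partial K$ on all bonds meeting $K$, and in Case II on all squares meeting $K$. The set $K$ is sparse, because $\kappa\ge(1-3\delta)q$ on it. In Case I it is then an island that misses $R$, which we have excluded. In Case II the connectedness of $h$ forces $h=\partial K$, so $h$ is light. This proves the first claim.

Let $n'$ be the number of bonds of $h$ that do not meet $D$. At each site of $D$, at most $\delta q$ bonds of $h$ lead to errors, so at least $(1-4\delta)q$ lead to non-errors. Hence $n\ge n'+(1-4\delta)q|D|$, and
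$$N:=n-(1-5\delta)q|D|\ \ge\ n'+\delta q|D|.$$
At most $\delta q|D|$ bonds of $h$ join $E$ to $D$, and bonds of $\partial B$ that meet no error are counted in $n'$. Consequently
$$\frac{q|E|}3\le\sum_{v\in E}\kappa(v)\le2n'+\delta q|D|\le2N,\qquad|\partial B|\le n'+q|E|+\delta q|D|\le7N.$$
With (2.3) these give
$$|E|\le\frac{6N}q,\qquad\frac{|R|}Q\le\frac{40N}q,\qquad a(h)\le\frac{2n'}q+\frac{Q+1}{2Q}|D|\le\frac{2N}q+\frac{|D|}2.$$
We also have $(5Q)^{-n/q}\le q^{-N/q}(5Q)^{-(1-5\delta)|D|}$. By (2.10), the ratio of the left side of (2.9) to its right side is therefore at most
$$(2/\lambda)^{|E|}\,e^{2|R|/Q}\,e^{2N/q}\,q^{-N/q}\le\big(64\,e^{82}\,q^{-1/7}\big)^{N/q}\le1.\qquad∎$$

As $d\to\infty$ we have $eQz\to e^{3/2}/5<1$. So (2.6) applies to this $z$, and also $z\ge q^{-3}$.

We still have to pay for the position of $X$, whose points may be far apart. We do so by tying them to $o$ with a part of $D$.

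Call the $G$-components of $D\setminus R$ *pieces*. By Lemma 2.5 every piece has a $G$-neighbor in $D\cap R$, so it comes within distance $10$ of $X$. Every bond of $h$ lies in $\partial B$ or meets an error. Hence every site of $V(h)$ lies in $X_9$ or within distance $1$ of a piece.

The set $Y=V(h)\cup X_3$ is connected. For each $y\in Y$, choose a $G$-connected set $\Gamma_y$ that contains $y$ and a point $x(y)\in X$, and that consists of at most one piece and at most $12$ further sites. Take $x(y)=y$ for $y\in X$. Joining $x(y)$ to $x(y')$ whenever $y,y'\in Y$ are neighbors makes $X$ a connected graph. Take a spanning tree of this graph, and for each of its edges take a corresponding pair $\Gamma_y,\Gamma_{y'}$.

The union $\Sigma$ of these sets and $\Gamma_o$ is $G$-connected and contains $X$ and $o$. It consists of a union $D_1$ of pieces and at most $24M$ other sites. In particular $|\Sigma|\le6n/q+24M\le qM$. Given $\Sigma$, there are at most $q^{CM}$ choices for $X$ and $\Sigma\setminus D_1$, and $z^{|D_1|}\le q^{CM}z^{|\Sigma|}$. So (2.6) gives
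$$\sum_{(X,D_1)}z^{|D_1|}\le q^{CM},\tag{2.11}$$
where the sum is over all pairs that arise from $\mathcal H_n$.

The remainder $D_2=D\setminus D_1$ consists of $D\cap R$ and whole pieces, so each of its $G$-components intersects $R$. It can therefore be partitioned into $G$-connected sets that contain exactly one site of $R$ each. For fixed $R$, (2.6) yields
$$\sum_{D_2}z^{|D_2|}\,2^{|D_2\cap R|}\le\Big(1+\frac2Q\Big)^{|R|}\le e^{2|R|/Q}.\tag{2.12}$$

The data $(X,D_1,\psi,E,D_2)$ determine $h$, since $A=B\triangle(E\cup D_1\cup D_2)$. We sum (2.9) over $D_2$ by (2.12), then over $E\subset U$ using (2.8), then over $\psi$ by Lemma 2.4, and finally over $(X,D_1)$ by (2.11). The left side of (2.7) is thus at most
$$q^{CM}(1+\lambda)^{16n/(\delta q)}\le\exp\Big(\big(Cq^{-1/4}\log q+16\,q^{-1/56}\big)\frac nq\Big).$$
This proves (2.7), hence (2.5) and (2.1). Theorem 1.3 now follows from Lemma 2.1, and Theorem 1.1 from Lemmas 2.1 and 2.2. ∎

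**Proof of Corollary 1.2.** We work in Case I, where each term of the polymer series is a multiple of a power of $u$. The polymers $\gamma$ with $v\in S(\gamma)$ are those incompatible with the droplet $\{v\}$. By (2.1) and Lemma 2.1, the terms containing such a polymer have total modulus at most $(q+1)/2q\le1$ at $|u|=\theta$. So the $n$-th Taylor coefficient of $|\Lambda|^{-1}\log Z_\Lambda$ is at most $\theta^{-n}$ in modulus. It converges along increasing cubes, since up to translation there are finitely many terms of degree $n$. This settles the free energy.

Identity (2.2) holds for each configuration separately. Hence $Z_\Lambda\langle\sigma_0\rangle^+_\Lambda$ is the partition function of the same polymers, with the sign of the weight reversed for those that enclose the origin. Only terms containing such a polymer survive in $\log\langle\sigma_0\rangle^+_\Lambda$. If this polymer has at most $n$ bonds, its set $S$ is connected and contains a site $je_1$ with $0\le j<2n$. So the $n$-th coefficient of $\log\langle\sigma_0\rangle^+_\Lambda$ is at most $4n\theta^{-n}$ in modulus, and it is constant for all large cubes centered at the origin. Passing to the limit and exponentiating completes the proof. ∎
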